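\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,booktabs}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{leftmargin=*,itemsep=0.3em,topsep=0.35em}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\bm c}
\newcommand{\D}{\mathcal D}
\newcommand{\Soc}{\mathcal S}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{axiom}{Axiom}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\title{Rare Paradoxes and Rare Ties in Classification Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

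\begin{document}
\maketitle

\begin{abstract}
\noindent
A society that classifies objects one at a time can weaken collective rationality in two ways. It can return several categories for an object, or it can accept an infeasible outcome with small probability. We compare the two under arbitrary feasibility constraints. Under Independence and Anonymity, every rule with sufficiently rare paradoxes becomes consistent when ties are declared at a small share of profiles, and the required rarity can be computed. Without ties, no computable bound exists, even on one fixed domain with three objects. Across domains, an almost consistent rule may disagree with every consistent single-valued independent rule at almost all profiles. Hence the quantitative Arrow theorem, which Alekseev and Filmus extended to all binary domains, has no effective extension to many categories. The same is true with two categories if society is held to a weaker constraint than individuals. The proofs use hypergraph removal and tilings of the plane.

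\medskip
\noindent\textit{Keywords}: classification aggregation, ties, quantitative Arrow theorem, approximate polymorphisms, computability

\noindent\textit{JEL classification}: C02, D71
\end{abstract}

\section{Introduction}\label{sec:intro}

A group has to place each of several objects in a category, and only some combinations of placements are feasible. When feasibility means that none of at least three categories stays empty, \citet{MM} prove that a unanimous rule which treats the objects separately is a dictatorship. The theorem of \citet{Arrow} reaches the same conclusion for another constraint, with pairs of alternatives as objects. Two relaxations keep the separate treatment of objects, known as Independence. The first lets society return a set of categories. \citet{FKS} characterise junta rules when this set is read as multiple membership, and they ask what can be accomplished when it is read as a tie. The second keeps single categories but accepts an infeasible outcome, or \emph{paradox}, provided that it is improbable. What does society gain from rare paradoxes, and can rare ties deliver the same gain?

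Consider a participatory-budgeting platform that decides on each proposal from the votes on that proposal. Its rule breaks the budget constraint once in a million elections. The platform would like a rule that never breaks it and that almost always gives the same decisions as before. We call such a rule a \emph{repair}. If rules with rare paradoxes always have single-valued repairs, then tolerating paradoxes creates no essentially new rules.

This is the message of the quantitative Arrow theorems of \citet{Kalai}, \citet{Mossel} and \citet{Keller}. \citet{AF} prove it for every constraint on two categories, and \citet{Filmus} gives a quantitative version of the theorem of Maniquet and Mongin. Results of this kind supply a \emph{repair bound}: a paradox probability, independent of the population size, below which a repair of prescribed accuracy exists. Alekseev and Filmus conjecture that repair bounds exist for every constraint on any finite number of categories.

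Our main result is that this programme cannot be completed effectively. There is a single domain, with three objects and the same constraint for individuals and society, that has no computable repair bound (Theorem~\ref{thm:single}). Polynomial, tower-type and Ackermann-type bounds all fail on it. They fail even for anonymous rules that only select proposed categories, and even if the repair may violate Anonymity and Unanimity. When the domain is allowed to vary, the failure is nearly total. Whatever computable standard of rarity we adopt, some rule meets it and yet disagrees with every consistent single-valued independent rule at more than $99\%$ of the profiles (Theorem~\ref{thm:far}). Computable bounds also fail with two categories, once society may choose from a larger set than individuals (Corollary~\ref{cor:binary}).

Ties change the answer. On every domain, an anonymous and independent rule with sufficiently rare paradoxes can be repaired by declaring ties at a small share of profiles, and here the bound is computable (Theorem~\ref{thm:ties}). For anonymous rules, rare paradoxes and rare ties are therefore equivalent. Moreover, the resulting rules can be far from anything that a consistent single-valued independent rule achieves (Corollary~\ref{cor:ties}).

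The negative results come from a class of rules that we call \emph{chart rules}. The vote counts in two districts locate a point in the plane, and the rule reports the part of a tiled square that surrounds this point. Vote counts concentrate near their means, so a large square makes paradoxes rare. A consistent rule must also handle improbable profiles. We show that if it imitates a chart rule, its outcomes at those profiles extend the tiling to arbitrarily large squares as the population grows. How far a tiling can be extended before it fails is not bounded by any computable function.

We do not settle the qualitative conjecture of Alekseev and Filmus. We show that it is either false or true with bounds that no algorithm can supply.

\subsection*{Related literature}

The model with an arbitrary constraint is that of \citet{DHnonbinary}, and \citet{DHabstention} study abstentions on binary issues. \citet{Nehama} initiated the study of approximate consistency in judgment aggregation. \citet{FLMM} treat the conjunction agenda, and \citet{CFMMS} treat agendas with one conclusion determined by binary premises. Besides the binary case, \citet{AF} cover many categories when each object can be reassigned freely within some feasible classification. Our domains do not have this property.

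The closest precedent for our use of tilings is \citet{Larrauri}. He reduces tiling problems to the existence of certain exactly consistent rules, including anonymous rules for all population sizes, when individuals and society face different constraints. The idea of representing the grid by vote counts appears there. Our question concerns the distance between two rules under one constraint, and the consistent rule is arbitrary. We must therefore recover a grid from a rule that has no symmetry and is known only at a share of the profiles. Non-computable bounds are also known in graph property testing, for properties defined by infinitely many forbidden subgraphs \citep{AS}. Our constraint is one finite list of classifications.

On the positive side, \citet{FR} and \citet{AF} restore consistency by one-sided changes when the domain is binary and monotone. Theorem~\ref{thm:ties} allows every domain and assumes Anonymity instead. Its proof applies the hypergraph removal lemma, using the standard encoding of linear equations by hypergraphs \citep[see, e.g.,][]{KSV}.

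\subsection*{Paper organisation}

Section~\ref{sec:prelim} sets out the model and the results that we import. Section~\ref{sec:axioms} states the axioms and the binary benchmark. Section~\ref{sec:ties} treats repair with ties. Section~\ref{sec:charts} constructs the chart rules, and Section~\ref{sec:noties} draws the consequences for repair without ties. Section~\ref{sec:conclusion} lists open questions. The longer proofs are in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

There are $n$ individuals, $m$ objects and $p$ categories, forming finite sets $N$, $X$ and $P$. A \emph{classification} is a mapping $c\colon X\to P$. Individuals report classifications from a nonempty \emph{domain} $\D\subseteq P^X$, and society is subject to a nonempty \emph{constraint} $\Soc\subseteq P^X$. We take $\Soc=\D$ unless we say otherwise. A \emph{profile} is a vector $\cl=(c_i)_{i\in N}\in\D^N$.

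An \emph{outcome} $a$ assigns a nonempty set $a(x)\subseteq P$ to each object. It is \emph{consistent} if some $s\in\Soc$ satisfies $s(x)\in a(x)$ for all $x$. This is the tie reading of \citet{FKS}. A \emph{rule} $F$ maps profiles to outcomes. It is \emph{consistent} if all its outcomes are, and \emph{resolute} if every $F(\cl)(x)$ is a singleton.

Reports are drawn independently from a distribution $\mu$ that gives positive probability to each member of $\D$. From Section~\ref{sec:charts} on, $\mu$ is uniform. We write
\[
\err(F)=\Pr[F(\cl)\text{ is not consistent}],\qquad \dist(F,G)=\Pr[F(\cl)\neq G(\cl)].
\]
A \emph{computable function} always means a function from the positive integers to the positive rationals that an algorithm evaluates.

\subsection{An example}

\begin{example}\label{ex:fund}
Each voter classifies one of three proposals as funded and the other two as unfunded. The platform must fund one or two proposals. Let $F$ fund a proposal when more than $n/3$ voters do. A paradox occurs only when every proposal has exactly $n/3$ votes, so $\err(F)$ tends to zero as $n$ grows. Declaring a tie for the first proposal whenever it has exactly $n/3$ votes makes the rule consistent. Funding that proposal in the same event also does, because the other two cannot then both exceed $n/3$. Here, therefore, the tie can be broken without consulting the other objects. \hfill$\diamond$
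\end{example}

\subsection{Tilings and removal}

We use the maximum norm $\|\cdot\|$ on $\Z^d$. In $\Z^2$, the unit vectors are $e_1,e_2$, and $B_k=\{z\in\Z^2\mid\|z\|\leq k\}$.

\begin{definition}
A \emph{tile set} is a finite set $T$ with two relations $C_1,C_2\subseteq T\times T$. A \emph{pattern} on $B\subseteq\Z^2$ is a mapping $\omega\colon B\to T$ such that $(\omega(z),\omega(z+e_j))\in C_j$ whenever $z,z+e_j\in B$. A \emph{tiling} is a pattern on $\Z^2$.
\end{definition}

By K\"onig's lemma, a tiling exists if and only if there is a pattern on every $B_k$. Likewise, a pattern on $B_\ell$ extends to a tiling if and only if it extends to a pattern on every larger $B_k$.

\begin{fact}\label{fact:tiles}
\begin{enumerate}[label=(\roman*)]
\item No algorithm decides whether a given tile set has a tiling \citep{Berger}.
\item There is a fixed tile set $T^*$ for which no algorithm decides whether a given pattern on a square $B_\ell$, $\ell\geq1$, extends to a tiling \citep{Robinson}.
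\end{enumerate}
\end{fact}

Part (ii) is usually stated for arbitrary finite patterns. The version for squares follows by listing the finitely many extensions of a pattern to a square containing it.

The next fact is the hypergraph removal lemma of \citet{Gowers}, \citet{NRS} and \citet{RS}, in the form given by \citet[Theorem~1.13]{Tao}. These proofs are finitary and give computable bounds. The density of a subset of a finite set is its share of the elements.

\begin{fact}\label{fact:removal}
For all $k\geq1$ and rational $\beta>0$ there is $\gamma>0$, computable from $k$ and $\beta$, with the following property. Let $V=V_0\times\dots\times V_k$ be a product of finite nonempty sets. Let $E_1,\dots,E_k\subseteq V$, where membership in $E_j$ does not depend on coordinate $j$. If $\bigcap_jE_j$ has density at most $\gamma$, then there are sets $E'_j\subseteq E_j$ of density at most $\beta$, again not depending on coordinate $j$, such that $\bigcap_j(E_j\setminus E'_j)=\emptyset$.
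\end{fact}

\section{Basic axioms and the Alekseev--Filmus benchmark}\label{sec:axioms}

The first axiom expresses the separate treatment of objects, and the second the equal treatment of individuals.

\begin{axiom}[Independence]
If $c_i(x)=c'_i(x)$ for all $i\in N$, then $F(\cl)(x)=F(\cl')(x)$.
\end{axiom}

\begin{axiom}[Anonymity]
If $\cl'$ is obtained from $\cl$ by permuting the individuals, then $F(\cl')=F(\cl)$.
\end{axiom}

The third excludes categories that nobody proposes. It implies Unanimity, which requires society to follow the individuals at any object on which they all agree.

\begin{axiom}[Supportiveness]
For all $\cl$ and $x$, $F(\cl)(x)\subseteq\{c_i(x)\mid i\in N\}$.
\end{axiom}

Let $\Delta(F)$ be the minimum of $\dist(F,G)$ over all consistent resolute rules $G$ that satisfy Independence. Such rules exist, since constant rules are allowed. Imposing further axioms on $G$ could only increase $\Delta(F)$.

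\begin{definition}
A function $\delta$ from the positive integers to the positive reals is a \emph{repair bound} for $(\D,\Soc,\mu)$ if, for all $k$ and $n$, every resolute rule $F$ that satisfies Independence and $\err(F)<\delta(k)$ has $\Delta(F)\leq1/k$.
\end{definition}

\begin{fact}[{\citealp{AF}}]\label{fact:AF}
If $p=2$ and $\Soc=\D$, there is a repair bound of tower type.
\end{fact}

In their terminology, consistent resolute independent rules are generalised polymorphisms. They measure distance object by object, which differs from $\dist$ by a factor of at most $m$. Their conjecture is that a repair bound exists for every $p$ when $\Soc=\D$. We use Fact~\ref{fact:AF} only for comparison.

\section{Repair with ties}\label{sec:ties}

If $G$ is consistent, then $\err(F)\leq\dist(F,G)$. A rule that can be repaired by rare ties therefore has rare paradoxes. Under Independence and Anonymity the converse holds as well.

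\begin{theorem}\label{thm:ties}
Let $\D$, $\Soc$ and $\mu$ be arbitrary, and let $\varepsilon>0$. There is $\delta>0$, computable from $m$, $p$ and positive rational lower bounds on $\varepsilon$ and $\min_c\mu(c)$, such that the following holds for every $n$. If $F$ satisfies Independence, Anonymity and $\err(F)<\delta$, then some consistent rule $G$ satisfies Independence, Anonymity, $\dist(F,G)\leq\varepsilon$ and
\[
G(\cl)(x)\in\{F(\cl)(x),\,P\}\qquad\text{for all }\cl\text{ and }x.
\]
\end{theorem}

The difficulty is that the ties must respect Independence. Society has to decide whether to leave an object open without knowing whether the full profile would produce a paradox. The proof declares a tie at every vote count that is far from its mean. It then uses Fact~\ref{fact:removal} to find a few more counts that meet all remaining paradoxes. The rule $G$ need not satisfy Supportiveness.

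The argument uses only two properties of consistency: enlarging the sets in an outcome preserves it, and the outcome that assigns $P$ to every object has it. The theorem thus also holds under the membership reading of \citet{FKS}, where an outcome is admissible when its sets cover $P$.

\section{Chart rules}\label{sec:charts}

\subsection{Translating a tile set into a constraint}

Fix a tile set $T$ and an integer $M\geq3$. Put $D=2M+1$ and $r=7D^2$. A \emph{chart} is a pair $(\alpha,\omega)$, where $\alpha\in(\Z/5\Z)^2$ and $\omega$ is a pattern on $B_r$. It describes the tiles around a point, together with the position of that point modulo $5$. For $v\in\Z^2$, the chart $(\alpha',\omega')$ is a \emph{$v$-shift} of $(\alpha,\omega)$ if
\[
\alpha'\equiv\alpha+v\pmod 5\qquad\text{and}\qquad\omega'(z)=\omega(z+v)\quad\text{whenever }z,z+v\in B_r.
\]
Let $\Q$ be the finite set of triples $(q_1,q_2,q_3)$ such that $q_1$ and $q_2$ are charts and one of the following holds:
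\begin{enumerate}[label=(Q.\arabic*)]
\item $q_3\in B_M$, and $q_2$ is a $v$-shift of $q_1$ for some $v\in q_3+\{0,1\}^2$;
\item $q_3$ is a special symbol $\ast$.
\end{enumerate}
The third entry announces the approximate displacement between two charts. The symbol $\ast$ announces nothing.

We first work with coalitions. A \emph{scheme} is a triple $g=(g_1,g_2,g_3)$ of functions on $2^N$, where $g_1$ and $g_2$ return charts and $g_3$ returns elements of $B_M\cup\{\ast\}$. For disjoint coalitions $U$ and $H$, write
\[
g[U,H]=\bigl(g_1(U),\,g_2(U\cup H),\,g_3(H)\bigr).
\]
The scheme is \emph{sound} if $g[U,H]\in\Q$ for all disjoint $U,H$. In probabilities concerning schemes, each individual independently belongs to $U$, to $H$ or to neither, with probability $1/3$ each.

Split $N$ into two districts $N_1,N_2$ of sizes $n_1,n_2$. Given a width $\sigma\in(0,1]$, let $L_j=\lfloor\sigma\sqrt{n_j}\rfloor+1$ and $\bar n_j=\lfloor n_j/3\rfloor$. Each coalition $A$ determines points $\kappa(A),\kappa'(A)\in\Z^2$ by
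\[
\kappa(A)_j=\Bigl\lfloor\frac{|A\cap N_j|-\bar n_j}{L_j}\Bigr\rfloor,\qquad
\kappa'(A)_j=\Bigl\lfloor\frac{|A\cap N_j|-2\bar n_j}{L_j}\Bigr\rfloor .
\]
Now let $R\geq M$, and let $\Omega$ be a pattern on $B_{R+r}$. For $y\in B_R$, let $\chi(y)$ be the chart $(y\bmod5,\ z\mapsto\Omega(y+z))$. For $y\notin B_R$, let $\chi(y)=\chi(0)$. The \emph{\textbf{chart scheme}} $f$ is given by
\[
f_1(A)=\chi(\kappa(A)),\qquad f_2(A)=\chi(\kappa'(A)),\qquad
f_3(A)=\begin{cases}\kappa(A)&\text{if }\kappa(A)\in B_M,\\ \ast&\text{otherwise.}\end{cases}
\]
Note that $\Q$ depends on neither $R$ nor $\Omega$.

\begin{lemma}\label{lem:error}
As $n_1,n_2\to\infty$, we have $\limsup\Pr\bigl[f[U,H]\notin\Q\bigr]\leq 8/(9\sigma^2R^2)$.
\end{lemma}

\begin{proof}
For disjoint $U,H$, the definitions give $\kappa'(U\cup H)-\kappa(U)\in\kappa(H)+\{0,1\}^2$. Hence $f[U,H]\in\Q$ whenever $\kappa(U)$ and $\kappa'(U\cup H)$ lie in $B_R$. Otherwise, one of the four counts $|U\cap N_j|$ and $|(U\cup H)\cap N_j|$ is at distance at least $\sigma R\sqrt{n_j}-2$ from its mean. Each count has variance $2n_j/9$, and Chebyshev's inequality applies.
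\end{proof}

\begin{example}\label{ex:scale}
Let $T=\{1,\dots,K\}$, where a tile is followed horizontally by its successor and vertically by itself. There are patterns on squares of side at most $K$, but there is no tiling. A chart is essentially a grade on a finite scale, and $\Q$ requires the difference between two grades to match the announced margin. The chart scheme grades coalitions by their size, and it fails only when a count runs off the scale. In this example a longer scale requires more tiles. Fact~\ref{fact:tiles} provides tile sets that reach incomparably further before they fail. \hfill$\diamond$
\end{example}

\subsection{Recovering a pattern from a sound scheme}

A sound scheme need not depend on vote counts. To find a grid in it, we look for many disjoint coalitions that each move the announced displacement by the same amount.

\begin{definition}
A \emph{ladder of length $K$} for a scheme $g$ consists of pairwise disjoint coalitions $U_*$, $H$ and $A_{j,t}$, for $j\in\{1,2\}$ and $-K\leq t<K$, together with a point $d\in B_M$ and integers $w_1,w_2\geq3$, such that
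\[
g_3(H)=d\qquad\text{and}\qquad g_3(H\cup A_{j,t})=d+w_je_j\in B_M\quad\text{for all }j,t.
\]
For $s\in B_K$, we write $U_s=U_*\cup\bigcup_{t<s_1}A_{1,t}\cup\bigcup_{t<s_2}A_{2,t}$.
\end{definition}

\begin{lemma}\label{lem:ladder}
Let $g$ be a sound scheme with a ladder of length $2k$.
\begin{enumerate}[label=(\roman*)]
\item There is a pattern on $B_k$.
\item Let $\ell\leq k$ and $3\ell\leq R$. If $w_1=w_2=3$ and $g_1(U_s)=\chi(3s)$ for all $s\in B_\ell$, then some pattern on $B_k$ agrees with $\Omega$ on $B_\ell$.
\end{enumerate}
\end{lemma}

A ladder tests $g_3$ only at coalitions close to $H$, and these can all be of typical size. The coalitions $U_s$ accumulate many steps, and their sizes may be very untypical. Soundness carries information from the first kind of coalition to the second.

The next two propositions show that a sound scheme which imitates $f$ has long ladders. In the first, any fixed positive rate of agreement suffices. In the second, the scheme is also forced to reproduce a prescribed pattern.

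\begin{proposition}\label{prop:far}
For every $\eta\in(0,1)$ there are a rational $\sigma\in(0,1]$ and an integer $M\geq3$, depending only on $\eta$, with the following property. If $T$ has no tiling and $n_1,n_2$ are large enough, then every sound scheme $g$ satisfies $\Pr[g_3(H)=f_3(H)]<\eta$.
\end{proposition}

\begin{proposition}\label{prop:seed}
Let $\sigma=1$, $M=3$, $\ell\geq1$ and $R\geq3\ell$. Suppose that the restriction of $\Omega$ to $B_\ell$ does not extend to a tiling. If $n_1,n_2$ are large enough, then every sound scheme $g$ satisfies $\Pr\bigl[g[U,H]\neq f[U,H]\bigr]\geq2^{-110\ell^2}$.
\end{proposition}

The lower bound in Proposition~\ref{prop:seed} depends only on $\ell$, whereas the error in Lemma~\ref{lem:error} depends only on $R$. This separation is what allows us to keep the domain fixed.

\subsection{From schemes to rules}

Suppose that a pattern on $B_r$ exists, so that $\Q\neq\emptyset$. Let $X=\{x_1,x_2,x_3\}$ and
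\[
\mathcal V=\{(0,0,0),\ (1,1,0),\ (0,1,1)\}.
\]
Each triple $(j,b,q)\in\{1,2\}\times\mathcal V\times\Q$ defines the classification that assigns $x_h$ to the category $(j,b_h,q_h)$, for $h=1,2,3$. Let $\D(T,M)$ be the set of these classifications, and let $P$ be the set of categories they use.\footnote{These classifications are not surjective. To place the domain inside that of \citet{MM}, one can add an object for each category and require every classification to assign it to that category. This changes none of the bounds below.}

At a given profile, $N_j$ consists of the individuals whose first entry is $j$. The coalition $U$ consists of those with $b=(1,1,0)$, and $H$ of those with $b=(0,1,1)$. The reports at $x_h$ reveal the districts and the coalition $A_h$ of individuals with $b_h=1$, where $(A_1,A_2,A_3)=(U,U\cup H,H)$.

The \emph{\textbf{chart rule}} $F^\Omega$ assigns $x_h$ to the category $(1,0,f_h(A_h))$ if somebody proposes it for $x_h$. Otherwise it selects the first category proposed for $x_h$, in a fixed order of $P$.

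\begin{lemma}\label{lem:transfer}
On the domain $\D(T,M)$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $F^\Omega$ is resolute and satisfies Independence, Anonymity and Supportiveness.
\item $\err(F^\Omega)<(\sigma R)^{-2}$ for all large $n$.
\item Suppose that, for all large $n_1,n_2$, every sound scheme $g$ satisfies $\Pr\bigl[g[U,H]\neq f[U,H]\bigr]\geq\theta$. Then $\liminf_{n\to\infty}\Delta(F^\Omega)\geq\theta$.
\end{enumerate}
\end{lemma}

\section{Repair without ties}\label{sec:noties}

\subsection{Almost consistent rules that are almost never matched}

In the first result, the standard of rarity may depend on the number of categories in any computable way.

\begin{theorem}\label{thm:far}
Let $\eta\in(0,1)$, and let $\delta$ be a computable function. There is a domain with three objects and some number $p$ of categories on which, for all large $n$, a resolute rule $F$ satisfies Independence, Anonymity, Supportiveness,
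\[
\err(F)<\delta(p)\qquad\text{and}\qquad\Delta(F)>1-\eta.
\]
\end{theorem}

Since the bound in Theorem~\ref{thm:ties} is computable, it is one admissible standard. This shows what ties can accomplish on their own.

\begin{corollary}\label{cor:ties}
For every $\varepsilon\in(0,1)$ there is a domain with three objects on which, for all large $n$, some consistent rule $G$ satisfies Independence and Anonymity, returns only singletons with probability at least $1-\varepsilon$, and has $\Delta(G)>1-\varepsilon$.
\end{corollary}

\begin{proof}
Take $\delta(p)$ from Theorem~\ref{thm:ties} for $m=3$, accuracy $\varepsilon/2$ and $\min_c\mu(c)\geq p^{-3}$. Apply Theorem~\ref{thm:far} with $\eta=\varepsilon/2$, and let $G$ be the repair of $F$ given by Theorem~\ref{thm:ties}. Then $\Delta(G)\geq\Delta(F)-\dist(F,G)>1-\varepsilon$.
\end{proof}

\subsection{A domain with no computable repair bound}

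Theorem~\ref{thm:far} leaves open the possibility that every domain has a simple bound of its own, with constants that are merely hard to find. Our main result excludes this.

\begin{theorem}\label{thm:single}
There is a domain $\D^*$ with three objects that has no computable repair bound. More precisely, let $\delta$ be any computable function. Then there is $k$ such that, for all large $n$, some resolute rule $F$ on $\D^*$ satisfies Independence, Anonymity, Supportiveness,
\[
\err(F)<\delta(k)\qquad\text{and}\qquad\Delta(F)>1/k.
\]
\end{theorem}

The domain is $\D(T^*,3)$, with $T^*$ as in Fact~\ref{fact:tiles}. A computable repair bound would tell us how far a pattern has to extend before we can be sure that it extends to a tiling.

\subsection{Two categories and a weaker social constraint}

Fact~\ref{fact:AF} assumes both $p=2$ and $\Soc=\D$. Theorem~\ref{thm:single} shows that the first assumption cannot simply be dropped. The same is true of the second, which fails whenever collective rationality is weaker than individual rationality, as in Example~\ref{ex:fund}.

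\begin{corollary}\label{cor:binary}
There are a finite set $X$ and sets $\D\subseteq\Soc\subseteq\{0,1\}^X$, with $|\D|=3$, that have no computable repair bound. This remains true if the bound is required only for rules that satisfy Supportiveness.
\end{corollary}

\section{Concluding remarks}\label{sec:conclusion}

We have compared two relaxations of collective rationality. For anonymous independent rules, rare paradoxes can always be exchanged for rare ties at a computable rate. There is no computable rate at which they can be removed while keeping outcomes single-valued. Table~\ref{tab:summary} sets these results beside the binary benchmark.

\begin{table}[ht]
\centering
\caption{Bounds for the repair of independent rules.}\label{tab:summary}
\small
\begin{tabular}{lllll}
\toprule
Setting & Rule to be repaired & Repair & Computable bound & Source\\
\midrule
$p=2$, $\Soc=\D$ & resolute & resolute & always & \citet{AF}\\
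$p=2$, $\Soc\supseteq\D$ & resolute & resolute & not always & Corollary~\ref{cor:binary}\\
any $p$, $\Soc=\D$ & resolute, anonymous & resolute & not always & Theorem~\ref{thm:single}\\
any $p$, any $\Soc$ & anonymous & with ties & always & Theorem~\ref{thm:ties}\\
\bottomrule
\end{tabular}
\end{table}

Three questions remain. The first is the qualitative conjecture of Alekseev and Filmus. A counterexample would need one domain and one positive distance at which the paradox probability can be made arbitrarily small. Theorem~\ref{thm:far} fixes the distance and Theorem~\ref{thm:single} fixes the domain, but neither fixes both.

The second is whether Theorem~\ref{thm:ties} holds without Anonymity. Our proof replaces profiles by vectors of counts, and this step has no counterpart for general rules.

The third concerns the scope of the negative results. Our domains have many categories and were designed to encode tilings. They rule out a general effective theory, but they say nothing about particular families of constraints, such as capacities or budgets. It would be useful to know which of these families admit computable repair bounds.

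\begin{thebibliography}{99}\small
\setlength{\itemsep}{0pt}
\bibitem[Alekseev and Filmus(2025)]{AF} Alekseev, Y. and Y. Filmus (2025). Approximate polymorphisms of predicates. arXiv:2506.12155.
\bibitem[Alon and Shapira(2008)]{AS} Alon, N. and A. Shapira (2008). A separation theorem in property testing. \emph{Combinatorica} 28, 261--281.
\bibitem[Arrow(1963)]{Arrow} Arrow, K. J. (1963). \emph{Social Choice and Individual Values}, 2nd ed. Wiley.
\bibitem[Berger(1966)]{Berger} Berger, R. (1966). The undecidability of the domino problem. \emph{Memoirs of the American Mathematical Society} 66.
\bibitem[Chase et~al.(2022)]{CFMMS} Chase, G., Y. Filmus, D. Minzer, E. Mossel and N. Saurabh (2022). Approximate polymorphisms. \emph{Proceedings of STOC 2022}.
\bibitem[Dokow and Holzman(2010a)]{DHabstention} Dokow, E. and R. Holzman (2010a). Aggregation of binary evaluations with abstentions. \emph{Journal of Economic Theory} 145, 544--561.
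\bibitem[Dokow and Holzman(2010b)]{DHnonbinary} Dokow, E. and R. Holzman (2010b). Aggregation of non-binary evaluations. \emph{Advances in Applied Mathematics} 45, 487--504.
\bibitem[Filmus(2026)]{Filmus} Filmus, Y. (2026). Classification aggregation: a quantitative impossibility theorem. arXiv:2605.17136.
\bibitem[Filmus et~al.(2020)]{FLMM} Filmus, Y., N. Lifshitz, D. Minzer and E. Mossel (2020). AND testing and robust judgement aggregation. \emph{Proceedings of STOC 2020}.
\bibitem[Fioravanti et~al.(2026)]{FKS} Fioravanti, F., L. Kurata and V. Stamatis (2026). Classification aggregation with multiple memberships. arXiv preprint, November 2026.
\bibitem[Friedgut and Regev(2018)]{FR} Friedgut, E. and O. Regev (2018). Kneser graphs are like Swiss cheese. \emph{Discrete Analysis} 2018:2.
\bibitem[Gowers(2007)]{Gowers} Gowers, W. T. (2007). Hypergraph regularity and the multidimensional Szemer\'edi theorem. \emph{Annals of Mathematics} 166, 897--946.
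\bibitem[Kalai(2002)]{Kalai} Kalai, G. (2002). A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem. \emph{Advances in Applied Mathematics} 29, 412--426.
\bibitem[Keller(2012)]{Keller} Keller, N. (2012). A tight quantitative version of Arrow's impossibility theorem. \emph{Journal of the European Mathematical Society} 14, 1331--1355.
\bibitem[Kr\'al' et~al.(2012)]{KSV} Kr\'al', D., O. Serra and L. Vena (2012). A removal lemma for systems of linear equations over finite fields. \emph{Israel Journal of Mathematics} 187, 193--207.
\bibitem[Larrauri(2025)]{Larrauri} Larrauri, A. (2025). Ineffectiveness for search and undecidability of PCSP meta-problems. arXiv:2504.04639.
\bibitem[Lubell(1966)]{Lubell} Lubell, D. (1966). A short proof of Sperner's lemma. \emph{Journal of Combinatorial Theory} 1, 299.
\bibitem[Maniquet and Mongin(2016)]{MM} Maniquet, F. and P. Mongin (2016). A theorem on aggregating classifications. \emph{Mathematical Social Sciences} 79, 6--10.
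\bibitem[Mossel(2012)]{Mossel} Mossel, E. (2012). A quantitative Arrow theorem. \emph{Probability Theory and Related Fields} 154, 49--88.
\bibitem[Nagle et~al.(2006)]{NRS} Nagle, B., V. R\"odl and M. Schacht (2006). The counting lemma for regular $k$-uniform hypergraphs. \emph{Random Structures \& Algorithms} 28, 113--179.
\bibitem[Nehama(2013)]{Nehama} Nehama, I. (2013). Approximately classic judgement aggregation. \emph{Annals of Mathematics and Artificial Intelligence} 68, 91--134.
\bibitem[Robinson(1971)]{Robinson} Robinson, R. M. (1971). Undecidability and nonperiodicity for tilings of the plane. \emph{Inventiones Mathematicae} 12, 177--209.
\bibitem[R\"odl and Skokan(2004)]{RS} R\"odl, V. and J. Skokan (2004). Regularity lemma for $k$-uniform hypergraphs. \emph{Random Structures \& Algorithms} 25, 1--42.
\bibitem[Tao(2006)]{Tao} Tao, T. (2006). A variant of the hypergraph removal lemma. \emph{Journal of Combinatorial Theory, Series A} 113, 1257--1280.
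\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}

\subsection*{Proof of Theorem~\ref{thm:ties}}

\begin{enumerate}[label=(\alph*)]
\item \textit{Counts.} Let $d=|\D|-1$. The tally of a profile records how many individuals report each classification. Fix an integer vector with sum $n$ that is within distance $1$ of $n\mu$. Subtracting it from the tally and omitting one coordinate gives the \emph{deviation} $z\in\Z^d$ of the profile. The numbers of supporters of the categories at $x$ form an affine function of $z$. Let $\pi_x\colon\Z^d\to\Z^P$ be its linear part.

Two profiles with the same numbers of supporters at $x$ agree at $x$ after a permutation of the individuals. By Anonymity and Independence, $F(\cl)(x)=F_x(\pi_xz)$ for some function $F_x$. Set $F_x(y)=P$ at values $y$ that no profile attains.

\item \textit{Constants.} Let $W(\lambda)=\{z\in\Z^d\mid\|z\|\leq\lambda\sqrt n\}$. By Chebyshev's inequality, choose $\lambda_1\geq1$, independent of $n$, with $\Pr[z\notin W(\lambda_1)]\leq\varepsilon/2$. Call $y$ \emph{central at $x$} if $y\in\pi_x(W(\lambda_1))$. Such a value has norm at most $d\lambda_1\sqrt n$.

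For $Y\subseteq X$, the image of $z\mapsto(\pi_xz)_{x\in Y}$ is a free abelian group, so this map has a linear right inverse on its image. Hence there is $\lambda_2$, independent of $n$, such that for all $Y$ and $z\in\Z^d$,
\begin{equation}\label{eq:lift}
\begin{gathered}
\text{if $\pi_xz$ is central at $x$ for all $x\in Y$,}\\
\text{then some $z'\in W(\lambda_2)$ has $\pi_xz'=\pi_xz$ for all $x\in Y$.}
\end{gathered}
\end{equation}
Put $V_0=W(\lambda_2+2m\lambda_1)$ and $W^+=W(\lambda_2+4m\lambda_1)$. Stirling's formula for the multinomial distribution gives $C$ and $n_0$ such that, for $n\geq n_0$,
\begin{equation}\label{eq:local}
\frac1{C|V_0|}\leq\Pr[\text{the deviation is }z]\leq\frac C{|V_0|}\qquad\text{for all }z\in W^+.
\end{equation}
Indeed, these probabilities and $1/|V_0|$ are all within constant factors of $n^{-d/2}$. Take a positive rational $\beta\leq\varepsilon/(2^{pm+1}m^2C)$. Let $\gamma$ satisfy Fact~\ref{fact:removal} for this $\beta$ and all $k\leq m$, and choose $\delta$ below both $\gamma/C$ and $(\min_c\mu(c))^{n_0}$. All these constants are computable from the stated data, since there are finitely many domains for given $m$ and $p$.

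If $n<n_0$, every profile has probability above $\delta$, so $F$ is consistent and we take $G=F$. Assume from now on that $n\geq n_0$.

\item \textit{Removing one inconsistent outcome.} Fix an inconsistent outcome $a$, and let $Y=\{x\mid a(x)\neq P\}$. This set is nonempty because $\Soc\neq\emptyset$. For $x\in Y$, let $I_x$ be the set of central values $y$ at $x$ with $F_x(y)=a(x)$. Call $z$ a \emph{witness} if $\pi_xz\in I_x$ for all $x\in Y$. If the deviation of $\cl$ is a witness, then $F(\cl)(x)\subseteq a(x)$ for all $x$, so $F(\cl)$ is inconsistent. By \eqref{eq:local}, $W^+$ contains at most $C\delta|V_0|$ witnesses.

For $x\in Y$, let $V_x=W(2\lambda_1)\cap\ker\pi_x$. Put $V=V_0\times\prod_{x\in Y}V_x$ and $\Pi=\prod_{x\in Y}|V_x|$. For $u\in V$, let $\Sigma(u)\in W^+$ be the sum of its coordinates. The set
\[
E_x=\{u\in V\mid\pi_x\Sigma(u)\in I_x\}
\]
does not depend on $u_x$. When $(u_x)_{x\in Y}$ is fixed, at most $C\delta|V_0|$ values of $u_0$ make $\Sigma(u)$ a witness. Thus $\bigcap_xE_x$ has density at most $\gamma$, and Fact~\ref{fact:removal} gives sets $E'_x$.

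We \emph{mark} $y\in I_x$ at $x$ if at least $\Pi|V_x|/m$ points $u\in E'_x$ satisfy $\pi_x\Sigma(u)=y$. Since $|E'_x|\leq\beta|V_0|\Pi$, at most $m\beta|V_0|/|V_x|$ values are marked at $x$. Each of them has at most $|V_x|$ preimages in $W(\lambda_1)$, because any two differ by an element of $V_x$. By \eqref{eq:local},
\begin{equation}\label{eq:marked}
\Pr[z\in W(\lambda_1)\text{ and }\pi_xz\text{ is marked at }x]\leq Cm\beta.
\end{equation}

\item \textit{Every witness has a marked value.} Let $z$ be a witness. By \eqref{eq:lift}, we may assume that $z\in W(\lambda_2)$. Each choice of $(u_x)_{x\in Y}$ then extends to exactly one $u\in V$ with $\Sigma(u)=z$. These $\Pi$ points lie in $\bigcap_xE_x$, so each lies in some $E'_x$. For some $x$, at least $\Pi/m$ of them lie in $E'_x$. They have the same sum, so any two differ in a coordinate other than $u_x$. Varying $u_x$ therefore gives at least $\Pi|V_x|/m$ distinct points of $E'_x$ with $\pi_x\Sigma(u)=\pi_xz$. Hence $\pi_xz$ is marked at $x$.

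\item \textit{The repaired rule.} Carry out (c) for each of the at most $2^{pm}$ inconsistent outcomes. Let $G(\cl)(x)=P$ if $\pi_xz$ is not central at $x$ or has been marked at $x$. Let $G(\cl)(x)=F(\cl)(x)$ otherwise. Then $G$ satisfies Independence and Anonymity. By \eqref{eq:marked}, $\dist(F,G)\leq\varepsilon/2+2^{pm}m^2C\beta\leq\varepsilon$.

Suppose that $G(\cl)=a$ were inconsistent. At every $x$ with $a(x)\neq P$, the value $\pi_xz$ would be central and unmarked, with $F_x(\pi_xz)=a(x)$. This contradicts (d). \hfill$\blacksquare$
\end{enumerate}

\subsection*{Proof of Lemma~\ref{lem:ladder}}

Write $g_1(U_s)=(\alpha_s,\omega_s)$ for $s\in B_{2k}$. Since $d$ and $d+w_je_j$ lie in $B_M$, we have $w_j+1\leq D$.

\begin{enumerate}[label=(\alph*)]
\item \textit{Neighbouring charts.} Let $s,s+e_j\in B_{2k}$. The pairs $(U_{s+e_j},H)$ and $(U_s,H\cup A_{j,s_j})$ consist of disjoint coalitions and have the same union. By soundness, the chart that $g_2$ assigns to this union is a $v$-shift of $(\alpha_{s+e_j},\omega_{s+e_j})$ and a $v'$-shift of $(\alpha_s,\omega_s)$, for some $v\in d+\{0,1\}^2$ and $v'\in d+w_je_j+\{0,1\}^2$. Put $\tau_j(s)=v'-v$. As $\|v\|+\|v'\|\leq D+1$, we obtain
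\begin{gather}
\tau_j(s)\in w_je_j+B_1,\qquad \alpha_{s+e_j}\equiv\alpha_s+\tau_j(s)\pmod5,\label{eq:step}\\
\omega_{s+e_j}(z)=\omega_s(z+\tau_j(s))\qquad\text{whenever }\|z\|\leq r-D-1.\label{eq:agree}
\end{gather}

\item \textit{Positions.} For a unit square in $B_{2k}$, consider $\tau_1(s)+\tau_2(s+e_1)-\tau_1(s+e_2)-\tau_2(s)$. By \eqref{eq:step}, this vector lies in $B_4$ and is divisible by $5$, so it is zero. Hence there is $\varphi\colon B_{2k}\to\Z^2$ with $\varphi(0)=0$ and $\varphi(s+e_j)-\varphi(s)=\tau_j(s)$. Each step of $\varphi$ has norm at most $D$. A shortest lattice path from $s$ to $s'$ stays in $B_{2k}$ and has at most $2\|s-s'\|$ steps. Summing \eqref{eq:step} along it gives
\begin{equation}\label{eq:expand}
\|\varphi(s)-\varphi(s')\|\geq3\|s-s'\|-2\|s-s'\|=\|s-s'\|.
\end{equation}

\item \textit{Every $z\in B_k$ is within distance $D-1$ of some $\varphi(s)$.} Start at $s=0$. Whenever $|z_j-\varphi(s)_j|\geq D$ for some $j$, replace $s$ by $s\pm e_j$, with the sign of $z_j-\varphi(s)_j$. This reduces the gap in coordinate $j$ by at least $2$ and raises the other gap by at most $1$. The two gaps initially sum to at most $2k$. The procedure therefore stops within $2k$ steps and never leaves $B_{2k}$.

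\item \textit{Gluing.} Say that $s$ \emph{covers} $z$ if $\|z-\varphi(s)\|\leq D$. For $z\in B_k$, define $\Omega'(z)=\omega_s(z-\varphi(s))$ for any $s$ that covers $z$.

To see that the choice of $s$ is irrelevant, let $s'$ also cover $z$. By \eqref{eq:expand}, $\|s-s'\|\leq2D$, so a shortest path from $s$ to $s'$ has at most $4D$ steps. Every point $t$ on it satisfies $\|z-\varphi(t)\|\leq D+4D^2\leq r-D-1$. By \eqref{eq:agree}, $\omega_t(z-\varphi(t))$ is constant along the path.

By (c), any two adjacent points of $B_k$ are covered by a common $s$. Since $\omega_s$ is a pattern, so is $\Omega'$. This proves (i).

\item \textit{Part (ii).} If $s,s+e_j\in B_\ell$, then \eqref{eq:step} gives $\tau_j(s)\in3e_j+B_1$ and $\tau_j(s)\equiv3e_j\pmod5$. Thus $\tau_j(s)=3e_j$, and $\varphi(s)=3s$ on $B_\ell$. For $z\in B_\ell$, choose $s\in B_\ell$ with $\|z-3s\|\leq1$. Then $\Omega'(z)=\omega_s(z-3s)=\Omega(z)$. \hfill$\blacksquare$
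\end{enumerate}

\subsection*{Proof of Proposition~\ref{prop:far}}

We may assume that $\eta$ is rational. Let $J=\lceil16/\eta\rceil$, $\sigma=\eta/(32J)$ and $M=\lceil2/(\sigma\eta)\rceil$. Since $T$ has no tiling, there is $k$ with no pattern on $B_k$. Suppose that a sound scheme $g$ has $\Pr[g_3(H)=f_3(H)]\geq\eta$. We find a ladder of length $2k$, contrary to Lemma~\ref{lem:ladder}(i). All estimates hold once $n_1,n_2$ exceed a bound that depends only on $\eta$ and $k$.

\begin{enumerate}[label=(\alph*)]
\item \textit{Good coalitions.} Call $H$ \emph{good} if $g_3(H)=\kappa(H)\in B_M$. By Chebyshev's inequality, $\Pr[\kappa(H)\notin B_M]\leq\eta/4$, so $H$ is good with probability at least $3\eta/4$. Every good $H$ satisfies $|N_j\setminus H|\geq n_j/2$ for both $j$.

Call a good $H$ \emph{$j$-extendable} if, for some $i\in\{1,\dots,J\}$, adding a uniformly random subset of $N_j\setminus H$ of size $3iL_j$ gives a good coalition with probability at least $1/J^2$. Let $\mathcal E_j$ be the family of good coalitions that are not $j$-extendable.

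\item \textit{Few good coalitions fail to extend.} We use a random chain, in the manner of \citet{Lubell}. Let $H_0$ be distributed as $H$. For $i=1,\dots,J$, obtain $H_i$ by adding $3L_j$ uniformly random members of $N_j\setminus H_{i-1}$, or all of them if fewer remain.

Given its size, $H_i\cap N_j$ is uniformly distributed, and it is independent of the other district. The total variation distance between $H_i$ and $H_0$ is therefore at most that between a binomial variable with parameters $(n_j,1/3)$ and its shift by $3iL_j$. By unimodality, the distance for a unit shift equals the largest binomial probability, which is at most $1/\sqrt{n_j}$ for large $n_j$. The distance between $H_i$ and $H_0$ is thus at most $3JL_j/\sqrt{n_j}\leq4J\sigma=\eta/8$.

For $i<i'$, conditional on any value of $H_i$ in $\mathcal E_j$, the set $H_{i'}\setminus H_i$ is a uniformly random subset of $N_j\setminus H_i$ of size $3(i'-i)L_j$. Hence $\Pr[H_i,H_{i'}\in\mathcal E_j]\leq1/J^2$. Bonferroni's inequality gives
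\[
1\geq\Pr[H_i\in\mathcal E_j\text{ for some }i]\geq(J+1)\Bigl(\Pr[H\in\mathcal E_j]-\frac\eta8\Bigr)-\binom{J+1}2\frac1{J^2}.
\]
Therefore $\Pr[H\in\mathcal E_j]\leq2/(J+1)+\eta/8\leq\eta/4$.

\item \textit{The ladder.} By (a) and (b), some good $H$ is both $1$-extendable and $2$-extendable. Let $i_1,i_2$ be the corresponding integers, and put $w_j=3i_j$ and $d=\kappa(H)$. As $L_j=O(\sqrt{n_j})$, we can draw $4kJ^2$ disjoint subsets of $N_j\setminus H$, each of size $w_jL_j$, uniformly at random. In expectation, at least $4k$ of these subsets $A$ make $H\cup A$ good. Some draw therefore contains $4k$ such subsets, and each satisfies
\[
g_3(H\cup A)=\kappa(H\cup A)=d+w_je_j\in B_M.
\]
Doing this in both districts and taking $U_*=\emptyset$ gives a ladder of length $2k$. \hfill$\blacksquare$
\end{enumerate}

\subsection*{Proof of Proposition~\ref{prop:seed}}

Choose $k\geq\ell$ such that no pattern on $B_k$ agrees with $\Omega$ on $B_\ell$. Suppose that a sound scheme $g$ differs from $f$ with probability less than $2^{-110\ell^2}$. Let $\nu$ be the distribution of a coalition that contains each individual independently with probability $1/3$. Both $U$ and $H$ have distribution $\nu$, so the events $g_1(A)\neq f_1(A)$ and $g_3(A)\neq f_3(A)$ each have $\nu$-probability less than $2^{-110\ell^2}$. The estimates below hold once $n_1,n_2$ exceed a bound that depends only on $k$ and $\ell$.

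\begin{enumerate}[label=(\alph*)]
\item \textit{A random configuration.} A \emph{block} in district $j$ is a subset of $N_j$ of size $3L_j$. Independently in each district, draw $a_j$ and $b_j$ uniformly from $\{0,\dots,L_j-1\}$. Then choose the following uniformly at random:
\begin{itemize}
\item disjoint sets $H\cap N_j$ and $V\cap N_j$, of sizes $\bar n_j+a_j$ and $\bar n_j-3\ell L_j+b_j$;
\item blocks $A_{j,t}$ for $-\ell\leq t<\ell$ and an \emph{outer reserve} of $4k$ blocks, all disjoint from each other and from $H\cup V$;
\item an \emph{inner reserve} of $4k$ disjoint blocks contained in $V\cap N_j$.
\end{itemize}
There is room for these sets, since they use $2n_j/3+O(k\sqrt{n_j})$ individuals. For $s\in B_\ell$, let $V_s$ be the union of $V$ and the blocks $A_{j,t}$ with $j\in\{1,2\}$ and $-\ell\leq t<s_j$. For every chosen block $A$ in district $j$ and every $s\in B_\ell$,
\[
f_3(H)=0,\qquad f_3(H\cup A)=3e_j,\qquad f_1(V_s)=\chi(3s).
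\]

\item \textit{Each tested coalition is typical.} Consider one of the random coalitions $H$, $H\cup A$ and $V_s$. Its intersections with the two districts are independent, and each is uniformly distributed given its size. The size in district $j$ is uniform on $L_j$ consecutive integers within distance $4\ell L_j$ of $\bar n_j$. By the de Moivre--Laplace theorem, each such size has $\nu$-probability at least
\[
(1-o(1))\,\frac3{2\sqrt{\pi n_j}}\,e^{-36\ell^2}.
\]
Since $L_j\geq\sqrt{n_j}$, the distribution of the coalition has density at most $2e^{72\ell^2}\leq2^{104\ell^2+1}$ with respect to $\nu$. Hence each of the events $g_3(H)\neq0$, $g_3(H\cup A)\neq3e_j$ and $g_1(V_s)\neq\chi(3s)$ has probability at most $\theta=2^{1-6\ell^2}$.

\item \textit{The ladder.} Call a block $A$ in district $j$ \emph{good} if $g_3(H\cup A)=3e_j$. By Markov's inequality, a given reserve has fewer than $2k$ good blocks with probability at most $2\theta$. There are four reserves, and
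\[
\bigl(1+4\ell+(2\ell+1)^2+8\bigr)\theta\leq22\ell^2\theta<1.
\]
In some configuration, therefore, $g_3(H)=0$, all $4\ell$ blocks $A_{j,t}$ are good, $g_1(V_s)=\chi(3s)$ for all $s\in B_\ell$, and each reserve has at least $2k$ good blocks.

Use good inner blocks as $A_{j,t}$ for $-2k\leq t<-\ell$, and good outer blocks as $A_{j,t}$ for $\ell\leq t<2k$. Let $U_*$ be $V$ without the inner blocks so used. This is a ladder of length $2k$ with $d=0$ and $w_1=w_2=3$, and $U_s=V_s$ for $s\in B_\ell$. Lemma~\ref{lem:ladder}(ii) contradicts the choice of $k$. \hfill$\blacksquare$
\end{enumerate}

\subsection*{Proof of Lemma~\ref{lem:transfer}}

\begin{enumerate}[label=(\roman*)]
\item The outcome at $x_h$ is a single proposed category. It depends only on how many individuals propose each category for $x_h$.

\item Every value of $f_h$ is the $h$-th entry of some member of $\Q$. For charts and for $\ast$, this follows from (Q.2). For $d\in B_M$, we have $(\chi(0),\chi(d),d)\in\Q$ because $R\geq M$. With probability tending to $1$, every classification in $\D(T,M)$ is reported by somebody. In that event,
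\begin{equation}\label{eq:usual}
F^\Omega(\cl)(x_h)=\{(1,0,f_h(A_h))\}\qquad\text{for }h=1,2,3,
\end{equation}
and this outcome is consistent if $f[U,H]\in\Q$.

Distinct triples $(j,b,q)$ define distinct classifications, so the three entries of a random report are independent and uniform. Conditional on all entries $j$ and $q$, the pair $(U,H)$ thus has the distribution used for schemes. Moreover, $n_1,n_2\geq n/3$ with probability tending to $1$. Lemma~\ref{lem:error} gives $\limsup_n\err(F^\Omega)\leq8/(9\sigma^2R^2)$.

\item Let $G$ be consistent and resolute and satisfy Independence. Fix the entries $j$ and $q$ of every report. The reports at $x_h$ are then determined by $A_h$, which can be any coalition. Let $g_h(A_h)$ be the third component of the category that $G$ assigns to $x_h$. Consistency of $G$ makes $g$ a sound scheme.

If both districts are large, $g[U,H]\neq f[U,H]$ with conditional probability at least $\theta$. Whenever this happens and \eqref{eq:usual} holds, $G(\cl)\neq F^\Omega(\cl)$. Averaging gives $\dist(F^\Omega,G)\geq\theta-o(1)$, uniformly in $G$. \hfill$\blacksquare$
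\end{enumerate}

\subsection*{Proof of Theorem~\ref{thm:far}}

Take $\sigma$ and $M$ from Proposition~\ref{prop:far} for $\eta/2$. Consider the following algorithm, whose input is a tile set $T$. If there is no pattern on $B_r$, it rejects. Otherwise it constructs $\D(T,M)$, counts its categories $p$, and finds $R\geq M$ with $(\sigma R)^{-2}\leq\delta(p)$. It accepts if and only if there is a pattern on $B_{R+r}$.

The algorithm always halts, and it accepts every tile set that has a tiling. By Fact~\ref{fact:tiles}(i), it also accepts some $T$ that has none. Let $\Omega$ be a pattern on $B_{R+r}$ for this $T$. By Lemma~\ref{lem:transfer} and Proposition~\ref{prop:far}, the rule $F^\Omega$ satisfies the axioms, $\err(F^\Omega)<\delta(p)$ for large $n$, and $\liminf_n\Delta(F^\Omega)\geq1-\eta/2$. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:single}}

The tile set $T^*$ has a tiling, since otherwise the problem in Fact~\ref{fact:tiles}(ii) would be trivial. Hence $\D^*=\D(T^*,3)$ is defined. Let $\sigma=1$, and let $\delta$ be computable.

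Consider the following algorithm, whose input is a pattern $\omega$ on a square $B_\ell$. It sets $k=2^{110\ell^2+1}$ and finds $R\geq3\ell$ with $R^{-2}\leq\delta(k)$. It accepts if and only if $\omega$ extends to a pattern on $B_{R+r}$.

The algorithm always halts, and it accepts every pattern that extends to a tiling. By Fact~\ref{fact:tiles}(ii), it also accepts some $\omega$ that does not. Let $\Omega$ be an extension of this $\omega$ to $B_{R+r}$. By Lemma~\ref{lem:transfer} and Proposition~\ref{prop:seed}, the rule $F^\Omega$ satisfies the axioms, $\err(F^\Omega)<\delta(k)$ for large $n$, and $\liminf_n\Delta(F^\Omega)\geq2/k$. \hfill$\blacksquare$

\subsection*{Proof of Corollary~\ref{cor:binary}}

\begin{enumerate}[label=(\alph*)]
\item Take $\Q$ for $T^*$ and $M=3$. Encode the charts and the elements of $B_3\cup\{\ast\}$ by distinct non-constant binary strings of a common length $\lambda$. Let $X=\{1,2,3\}\times\{1,\dots,\lambda\}$, so that a classification is a triple of strings. Let $\D$ contain, for each $b\in\mathcal V$, the triple whose $h$-th string is constantly $b_h$. Let $\Soc$ consist of $\D$ and the encoded members of $\Q$. Profiles correspond to pairs $(U,H)$, and the reports at $(h,t)$ reveal exactly $A_h$.

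\item Given a computable $\delta$, take $k$ and $\Omega$ from the proof of Theorem~\ref{thm:single}, and fix districts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $F$ assign to $(h,t)$ the $t$-th digit of the code of $f_h(A_h)$, except that it follows the individuals when they all agree at that object. Then $F$ is resolute and satisfies Independence and Supportiveness. The exception has vanishing probability, so Lemma~\ref{lem:error} gives $\err(F)<\delta(k)$ for large $n$.

\item Let $G$ be consistent and resolute and satisfy Independence. Each of its outcomes consists either of three constant strings or of three codes. The outcomes at $(U,H)$ and $(U,\emptyset)$ share their first string, and those at $(U,\emptyset)$ and $(\emptyset,\emptyset)$ share their third. Hence all outcomes are of the same kind. If they consist of constant strings, then $\dist(F,G)=1-o(1)$. Otherwise $G$ encodes a sound scheme, and Proposition~\ref{prop:seed} gives $\dist(F,G)\geq2/k-o(1)$. Both estimates are uniform in $G$, so $\Delta(F)>1/k$ for large $n$. \hfill$\blacksquare$
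\end{enumerate}

\end{document}
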